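\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\Fu}{Fu}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rH}{H}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Prescribing convex Fujita numbers]{A short construction of varieties with
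prescribed convex Fujita number and fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
\noindent\small{\bf Abstract} --- Chen, K\"uronya, Mustopa and Stix showed that in
dimension $n\geq 2$ every projective fundamental group occurs together with every
convex Fujita number $0\leq k\leq n-1$. We give a short proof. For $n\geq 3$ one
construction yields all cases: a cyclic cover of degree $n-k$ of a split
projective bundle over a surface.
\end{quotation}

\setcounter{tocdepth}{1}
{\scriptsize\tableofcontents}

\section{Introduction}

\subsection{History and motivation}
In this note a \emph{variety} is smooth, connected and projective over
$\mathbb{C}$, and a divisor is \emph{free} if its line bundle is globally
generated.

Fujita \cite{Fuj87} conjectured that $K_X+sL$ is free whenever $L$ is ample and
$s>\dim X$. The case of surfaces is due to Reider \cite{Rei88}. Weaker bounds in
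all dimensions were obtained by Angehrn and Siu \cite{AS95} and by Ghidelli and
Lacini \cite{GL24}, among others. Recent preprints announce a linear bound
\cite{Han26} and the full conjecture \cite{Ope26}.

On a particular variety far fewer ample summands may be enough. Chen, K\"uronya,
Mustopa and Stix \cite{CKMS23a} made their number into an invariant and proved
that the fundamental group places almost no restriction on it. The purpose of this
note is to simplify their proof.

\subsection{Convex Fujita numbers}

\begin{defi}[\cite{CKMS23a}]
For a variety $X$, let $\Fu(X)$ be the least integer $k\geq 0$ with the following
property: $K_X+L_1+\dots+L_s$ is free whenever $s\geq k$ and all the $L_i$ are
ample. This is the \textbf{convex Fujita number} of $X$.
\end{defi}

The empty sum is allowed, so $\Fu(X)=0$ requires $K_X$ itself to be free.
Fundamental groups of varieties are called \textbf{projective} groups.

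\subsection{Varieties with prescribed convex Fujita numbers}
We prove the main theorem of \cite{CKMS23a}, which is Theorem~4.9 there, together
with its refinement for $k=0$ in Propositions~4.1 and~4.7 of that paper.

\begin{thmABC}[see Propositions~\ref{prop:higher} and~\ref{prop:surfaces}]
\label{thm:A}
Given a projective group $\pi$ and integers $n\geq 2$ and $0\leq k\leq n-1$, there
is an $n$-dimensional variety $X$ such that
\begin{enumerate}[label=(\roman*)]
\item $\pi_1(X)\simeq\pi$, and
\item $\Fu(X)=k$.
\end{enumerate}
For $k=0$ one can arrange that $K_X$ is ample, so that $X$ is of general type.
\end{thmABC}

For $n\geq3$ all values of $k$ come from a single formula.

\begin{thmABC}[see Theorem~\ref{thm:formula}]
\label{thm:B}
Let $H$ be a very ample divisor on any surface $Y$, and let $n\geq 3$ and
$d\geq 1$. Let $\xi$ be the tautological class of
\[
p\colon P=\bP\big(\cO_Y^{\oplus(n-2)}\oplus\cO_Y(3H)\big)\longrightarrow Y,
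\]
and put $A=p^*H+\xi$. The cyclic cover $X\to P$ of degree $d$ defined by any smooth
divisor in $|dA|$ satisfies
\[
\dim X=n,\qquad \pi_1(X)\simeq\pi_1(Y),\qquad \Fu(X)=\max\{0,n-d\}.
\]
\end{thmABC}

Each part of the construction has one task. The trivial summands force the base
component of an ample class on $P$ to be ample on $Y$. The summand $\cO_Y(3H)$
contributes $3H$ to the canonical class, which makes the base component of every
adjoint divisor free. Only the degree along the fibres is then left to check, and
the cover raises it by $d-1$. We never need to know the ample cone or the convex
Fujita number of $Y$.

For comparison, the proof in \cite{CKMS23a} obtains the cases $n\geq4$ from a
product formula for $\Fu$, a surface with $\Fu=0$, and a list of simply connected
examples. It then needs three separate constructions for threefolds. These rely on
the Noether--Lefschetz theorem and on effective freeness theorems for arbitrary
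surfaces and threefolds. Theorem~\ref{thm:B} replaces all of this. Its proof uses
only the Lefschetz hyperplane theorem, Kodaira vanishing and Castelnuovo--Mumford
regularity, and it involves no very general choice.

Several ideas are taken from earlier work. Cyclic covers are used to lower $\Fu$
in \cite[Proposition~4.6]{CKMS23a}, and the double cover of $S\times\bP^1$ in
\cite[Proposition~4.11]{CKMS23a} is the closest predecessor of our construction.
Convex Fujita numbers of projective bundles are studied in \cite[\S3]{CKMS23b} and
\cite{CKMS24}. The lower bound by restriction to a fibre appears there, as does the
fact that over a curve this bound is attained by unstable bundles. For $n=2$ we
claim no new idea. We merge the two divisibility arguments of
\cite[Propositions~4.1 and~4.10]{CKMS23a} into one and give it in full. This is the
only place where the theorems of Reider and Noether--Lefschetz enter.

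\section{Preliminaries on ample divisors and cyclic covers}

Equalities of divisors are meant up to linear equivalence. Sums and pullbacks of
free divisors are free.

\subsection{Ample divisors}
We use the Lefschetz hyperplane theorem in the following form; see
\cite[\S3.1]{Laz04} and \cite[Exp.~XII]{SGA2}.

\begin{thm}[Lefschetz]
\label{thm:lefschetz}
Let $D$ be a smooth ample divisor on a variety $Y$ with $\dim Y\geq3$. Then $D$ is
connected, $\pi_1(D)\to\pi_1(Y)$ is an isomorphism, and $\Pic(Y)\to\Pic(D)$ is
injective.
\end{thm}

In particular, every projective group is the fundamental group of a variety of any
given dimension $m\geq2$: multiply by $\bP^m$ and cut by general hyperplanes. The
next lemma is also standard.

\begin{lem}
\label{lem:free}
Let $Y$ be a variety of dimension $m$, let $H$ be very ample, and let $N$ be nef.
Then $K_Y+(m+1)H+N$ is free.
\end{lem}

\begin{proof}
Kodaira vanishing gives $\rH^i(Y,K_Y+(m+1-i)H+N)=0$ for $1\leq i\leq m$. So the
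divisor is $0$-regular with respect to $H$, and $0$-regular sheaves are globally
generated by Mumford's theorem \cite[Theorem~1.8.5]{Laz04}.
\end{proof}

\subsection{Cyclic covers}
Let $A$ be an ample divisor on a variety $P$, let $d\geq1$, and let $B\in|dA|$ be a
smooth divisor with equation $b$. The associated cyclic cover $f\colon X\to P$ is
given by $t^d=b$ in the total space of $\cO_P(A)$; see \cite[\S4.1.B]{Laz04}. It is
finite, $X$ is smooth, and
\begin{equation}
\label{eq:hurwitz}
K_X=f^*\big(K_P+(d-1)A\big).
\end{equation}
The divisor $R=\{t=0\}\in|f^*A|$ is ample and maps isomorphically onto $B$. The
group $\mu_d$ acts on $X$ with quotient $P$, trivially on $R$ and freely elsewhere.
Since a point of $B$ has only one preimage, $X$ is connected. For $d=1$ we simply
have $X=P$.

\begin{lem}
\label{lem:cover}
Suppose that $\dim P\geq3$. Then $\pi_1(X)\simeq\pi_1(P)$, and every ample line
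bundle on $X$ is the pullback of an ample line bundle on $P$.
\end{lem}

\begin{proof}
Theorem~\ref{thm:lefschetz} gives
$\pi_1(X)\simeq\pi_1(R)\simeq\pi_1(B)\simeq\pi_1(P)$.

Let $\cL$ be a line bundle on $X$, and let $\sigma$ generate $\mu_d$. The bundles
$\sigma^*\cL$ and $\cL$ agree on $R$, so they are isomorphic by
Theorem~\ref{thm:lefschetz}. Thus $\sigma$ lifts to a fibrewise linear automorphism
$\tilde\sigma$ of the total space of $\cL$. Over the connected projective variety
$R$ this lift is multiplication by a constant, which we rescale to be $1$. Now
$\tilde\sigma^d$ covers the identity of $X$, so it is a constant too, and
restriction to $R$ shows that $\tilde\sigma^d=1$. Hence $\mu_d$ acts on $\cL$, and
the stabilizer of each point of $X$ acts trivially on the fibre at that point.

It follows that $\cL$ descends. Indeed, for $y\in P$, the orbit of a nonzero vector
of $\cL$ lying over $y$ consists of exactly one vector at each point of
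$f^{-1}(y)$. Extend these vectors to a section over $f^{-1}(U)$, where $U$ is an
affine neighbourhood of $y$, and average over $\mu_d$. After shrinking $U$ we obtain
an invariant generator of $\cL$ on $f^{-1}(U)$. The ratios of such generators are
invariant units, so they define a line bundle on $P$ whose pullback is $\cL$. As
$f$ is finite and surjective, this bundle is ample if $\cL$ is.
\end{proof}

\begin{rmk}
Lefschetz theorems for cyclic covers are classical, see \cite{Cor81,LS89}, and the
last paragraph of the proof is the usual descent argument for a finite quotient.
The argument for $\pi_1$ is that of \cite[Lemma~4.3]{CKMS23a}. For line bundles on
threefolds, \cite[Lemma~4.5]{CKMS23a} assumes that $d$ is large and $B$ is very
general. The group action makes both assumptions unnecessary.
\end{rmk}

\section{Cyclic covers of projective bundles}
\label{sec:construction}

\subsection{A split projective bundle}
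Fix a variety $Y$ of dimension $m\geq2$, a very ample divisor $H$ on $Y$, and an
integer $r\geq2$. Let $p\colon P=\bP(\cE)\to Y$ be the bundle of one-dimensional
quotients of
\[
\cE=\cO_Y^{\oplus(r-1)}\oplus\cO_Y\big((m+1)H\big),
\]
with tautological class $\xi$. Every divisor class on $P$ has the form
\[
(M,a):=p^*M+a\xi,\qquad M\in\Pic(Y),\ a\in\bZ.
\]
In this notation the formula $K_P=p^*(K_Y+\det\cE)-r\xi$ reads
\begin{equation}
\label{eq:KP}
K_P=\big(K_Y+(m+1)H,\,-r\big).
\end{equation}

\begin{lem}
\label{lem:bundle}
The following hold on $P$.
\begin{enumerate}
\item If $M$ is free and $a\geq0$, then $(M,a)$ is free.
\item The class $A=(H,1)$ is very ample.
\item If $(M,a)$ is ample, then $M$ is ample and $a\geq1$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\cE$ is globally generated, there is an embedding
$P\hookrightarrow Y\times\bP^N$ over $Y$ under which $\cO_{\bP^N}(1)$ restricts to
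$\xi$. This gives (1) and (2). The class $(M,a)$ restricts to $\cO(a)$ on a fibre
$\bP^{r-1}$, and to $M$ on the section of $p$ defined by a quotient $\cE\to\cO_Y$.
This gives (3).
\end{proof}

\subsection{Convex Fujita numbers of the covers}
By Bertini's theorem, $|dA|$ contains a smooth divisor for every $d\geq1$.
Theorem~\ref{thm:B} is the case $m=2$, $r=n-1$ of the following statement.

\begin{thm}
\label{thm:formula}
Let $d\geq1$, and let $f\colon X\to P$ be the cyclic cover defined by a smooth
divisor in $|dA|$. Then $X$ has dimension $m+r-1$ and fundamental group
$\pi_1(Y)$, and
\[
\Fu(X)=\max\{0,\,r+1-d\}.
\]
If $d\geq r+2$, then $K_X$ is ample.
\end{thm}

\begin{proof}
As $\dim P=m+r-1\geq3$, Lemma~\ref{lem:cover} gives
$\pi_1(X)\simeq\pi_1(P)\simeq\pi_1(Y)$.

Put $k=r+1-d$, and let $L_1,\dots,L_s$ be ample divisors on $X$, where $s\geq0$. By
Lemmas~\ref{lem:cover} and~\ref{lem:bundle}(3), we have $L_i=f^*(M_i,a_i)$ with
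$M_i$ ample and $a_i\geq1$. Equations \eqref{eq:hurwitz} and \eqref{eq:KP} yield
\begin{equation}
\label{eq:adjoint}
K_X+\sum_{i=1}^sL_i
=f^*\Big(K_Y+(m+d)H+\sum_{i=1}^sM_i,\ \ -k+\sum_{i=1}^sa_i\Big).
\end{equation}
The first entry is always free, by Lemma~\ref{lem:free}. If $s\geq k$, the second
entry is nonnegative, so \eqref{eq:adjoint} is free by Lemma~\ref{lem:bundle}(1).
If $0\leq s<k$, choose $L_i=f^*A$ for all $i$. The second entry is then $s-k<0$. So
\eqref{eq:adjoint} has negative degree on a curve of $X$ lying over a line in a
fibre of $p$, and it is not free. Hence $\Fu(X)=\max\{0,k\}$.

Finally, if $d\geq r+2$, then
$K_X=f^*A+f^*\big(K_Y+(m+d-1)H,\,d-r-2\big)$ is the sum of an ample divisor and a
free one, and is therefore ample.
\end{proof}

\section{Varieties with prescribed fundamental group}

\subsection{Dimension at least three}

\begin{prop}
\label{prop:higher}
Theorem~\ref{thm:A} holds for $n\geq3$.
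\end{prop}

\begin{proof}
Apply Theorem~\ref{thm:formula} to a surface $Y$ with $\pi_1(Y)\simeq\pi$, taking
$r=n-1$ and $d=n-k$. To obtain $\Fu(X)=0$ with $K_X$ ample, take $d=n+1$.
\end{proof}

\subsection{Surfaces}
Here we need two more classical theorems.

\begin{thm}[Noether--Lefschetz, in the form of {\cite[Theorem~1]{RS09}}]
\label{thm:NL}
Let $D$ be a very ample divisor on a threefold $W$ such that $K_W+D$ is free. Then
$\Pic(W)\to\Pic(S)$ is an isomorphism for very general $S\in|D|$.
\end{thm}

\begin{thm}[Reider {\cite[Theorem~1]{Rei88}}]
\label{thm:reider}
Let $L$ be an ample divisor on a surface $X$ with $(L^2)\geq5$. If $K_X+L$ is not
free, then there is an effective divisor $C$ with $(C^2)=0$ and $(L\cdot C)=1$.
\end{thm}

\begin{prop}
\label{prop:surfaces}
Theorem~\ref{thm:A} holds for $n=2$.
\end{prop}

\begin{proof}
Choose a threefold $W$ with $\pi_1(W)\simeq\pi$, a very ample divisor $H$ on $W$,
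and a very general surface $S\in|16H|$. Then $\pi_1(S)\simeq\pi$ by
Theorem~\ref{thm:lefschetz}. By Lemma~\ref{lem:free}, the divisor
$K_W+16H=(K_W+4H)+12H$ is free and ample, and hence so is its restriction $K_S$. By
Theorem~\ref{thm:NL}, all divisor classes on $S$ come from $W$. Therefore all
intersection numbers on $S$ are divisible by $16$.

Let $X=S$ if $k=0$, and let $X$ be the blow-up of $S$ at a point if $k=1$. In both
cases $\pi_1(X)\simeq\pi$. Write $E$ for the exceptional curve, with $E=0$ if
$k=0$. For any divisor $D$ on $X$, the class $D+(D\cdot E)E$ is a pullback from
$S$. It follows that
\begin{equation}
\label{eq:congruence}
(D\cdot D')\equiv-(D\cdot E)(D'\cdot E)\pmod{16}
\qquad\text{for all } D,D'\in\Pic(X).
\end{equation}

Let $L$ be ample on $X$. The squares modulo $16$ are $0,1,4,9$, so the positive
integer $(L^2)$ is congruent to $0$, $15$, $12$ or $7$. In particular
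$(L^2)\geq7$. If a divisor $C$ has $(C^2)=0$, then \eqref{eq:congruence} shows
first that $(C\cdot E)$ is even, and then that $(L\cdot C)$ is even. So $K_X+L$ is
free by Theorem~\ref{thm:reider}.

A nonempty sum of ample divisors is ample, so we have shown that $\Fu(X)\leq1$. For
$k=0$ the divisor $K_X$ is free, and $\Fu(X)=0$. For $k=1$ it is not free, because
$(K_X\cdot E)=-1$, and $\Fu(X)=1$.
\end{proof}

This completes the proof of Theorem~\ref{thm:A}.

\subsection{Kodaira dimension and simply connected varieties}
The two remaining existence theorems of \cite{CKMS23a} also follow. The first is
\cite[Theorem~4.8]{CKMS23a}, where the range is $2\leq m\leq n-2$.

\begin{cor}
For every projective group $\pi$ and all integers $2\leq m\leq n$, there is an
$n$-dimensional variety $X$ of Kodaira dimension $m$ with $\pi_1(X)\simeq\pi$ and
$\Fu(X)=0$.
\end{cor}

\begin{proof}
The case $m=n$ is part of Theorem~\ref{thm:A}. For $m<n$, apply
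Theorem~\ref{thm:formula} to an $m$-dimensional $Y$ with $\pi_1(Y)\simeq\pi$,
taking $r=n-m+1$ and $d=r+1$. By \eqref{eq:adjoint} with $s=0$, the class $K_X$ is
the pullback of the ample divisor $K_Y+(m+d)H$ under the surjection $X\to Y$. So
$X$ has Kodaira dimension $m$.
\end{proof}

\begin{rmk}
The second is \cite[Theorem~3.3]{CKMS23a}, which for the trivial group allows the
larger range $0\leq k\leq n+1$. The two values not covered by Theorem~\ref{thm:A}
are attained by the familiar examples: a smooth quadric of dimension $n$ has
$\Fu=n$, and $\Fu(\bP^n)=n+1$.
\end{rmk}

\end{document}
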